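\documentclass[10pt,oneside]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\up}{\mathrm{u}}
\newcommand{\lo}{\mathrm{l}}
\newcommand{\CloseDef}{\hfill$\lozenge$}

\begin{document}

\title{Chequerboard Colourings of Virtual Concordances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rushworth's theorem that the odd writhe is a concordance invariant of virtual knots. The crossings trace out curves on a concordance, the complement of these curves has a chequerboard colouring, and the colouring carries the odd writhe from one end to the other. Further, we observe that the doubled Khovanov and Lee differentials used in the original proof do not always square to zero over $\Z$ or $\Q$. In characteristic two the difficulty disappears, and there the same colouring shows that both components of the doubled Rasmussen invariant are concordance invariants.
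\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
This paper gives an elementary proof of the theorem to which Rushworth's work on doubled Khovanov homology leads \cite[Theorems 5.8 and 5.9, Corollary 5.10]{Rus}. We write $J(K)$ for the odd writhe of a virtual knot $K$.

\begin{theorem*}[Theorem \ref{Thm:main} of Section \ref{Subsec:main}]
Concordant virtual knots have the same odd writhe. In particular, a virtual knot with $J(K)\neq0$ is neither slice nor concordant to a classical knot.
\end{theorem*}

The proof consists of two short lemmas. It uses no link homology, and its only topological input is that $H_1(S^2;\F)=0$.

In \cite{Rus} the odd writhe appears as the second component of the \emph{doubled Rasmussen invariant} $(s_1,s_2)$. This is extracted from doubled Lee homology over $\Q$, and $s_1$ is also stated to be a concordance invariant \cite[Theorem 5.4]{Rus}. That part of the theory needs a correction.

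\begin{theorem*}[Proposition \ref{Prop:defect} of Section \ref{Subsec:defect}]
Over $\Z$ or $\Q$, every virtual knot has a diagram on which the doubled Khovanov and doubled Lee differentials fail to square to zero, for every choice of signs.
\end{theorem*}

The rational $s_1$ is therefore not established as an invariant, and we do not prove the rational form of \cite[Theorem 5.4]{Rus}. We do not know whether it can be saved by restricting the diagrams allowed. We work instead over $\F$, with Bar-Natan's perturbation in place of Lee's. There we recover invariance of the homology, its rank, and the following.

\begin{theorem*}[Theorem \ref{Thm:genus} and Corollary \ref{Cor:conc} of Section \ref{Sec:Ras}]
Over $\F$, both $s_1$ and $s_2=J$ are concordance invariants. More generally, if a connected cobordism $S$ from $K$ to $K'$ has a $2$-colouring, then
\[
s_2(K)=s_2(K')\qquad\text{and}\qquad |s_1(K)-s_1(K')|\leq 2g(S).
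\]
\end{theorem*}

\subsection{Following parity through a cobordism}
Rushworth's argument constructs doubled Lee homology, shows by induction that a concordance induces a non-zero map, and identifies the homological degree with $J$. Two later proofs treat the stronger writhe polynomial. Boden, Chrisman, and Gaudreau \cite[Theorem 7]{BCG} pass to thickened surfaces, express the index of a crossing as an intersection number, and use an involution on the crossings of a slice knot, after Turaev \cite{Tur}. Kauffman \cite{Kau18} follows an integer labelling through a decomposition of the concordance into elementary pieces, each pairing a saddle with a birth or a death; Cheng \cite{Che} has recently used the same method. Our proof needs no ambient manifold and no such decomposition, and it does not distinguish merging saddles from splitting ones.

The closest earlier idea is due to Manturov \cite{Man}, who extended parity to the double lines of a disc spanning a free knot. Its relation to chequerboard colourability of the spanning surface is noted in \cite{FIKM}. The $2$-colourings of diagrams are Kauffman's \cite{Kau04}, and their use to define parity for links is Rushworth's \cite{Rus,RusP}. Our simplification is to colour the whole surface at the outset. Both the odd writhe and the map on homology can then be read off directly.

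The complex of Section \ref{Sec:homology} is not new. It is Bar-Natan's characteristic two theory \cite{BN}, extended to non-orientable surfaces as by Turaev and Turner \cite{TT}, and Rushworth has used its doubled form for links in $\mathbb{RP}^3$ \cite[Section 5]{Rus26}. We compute its homology by the method of Wehrli \cite{Weh} and Bar-Natan and Morrison \cite{BM}. We handle Reidemeister moves by a known eigenspace argument (see, for example, \cite{LL}), and the final filtration estimate is Rasmussen's \cite{Ras}. We have not seen Proposition \ref{Prop:defect} elsewhere, though we were unable to consult the recent preprint \cite{Nik}.

\subsection{Plan of the paper}
Section \ref{Sec:colour} contains the complete proof of the main theorem. Section \ref{Sec:homology} exhibits the problem over $\Z$ and $\Q$, sets up the theory over $\F$, and computes its cobordism maps. Section \ref{Sec:Ras} treats the doubled Rasmussen invariant. All diagrams are oriented, and references to \cite{Rus} follow the numbering of its arXiv version.

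\section{Colourings and the odd writhe}\label{Sec:colour}

\subsection{Definition}
A virtual link diagram is the image of a union of circles. Each classical crossing has two preimages on these circles, which we call \emph{passages}; they are the chord endpoints of the Gauss diagram. The passages cut the circles into \emph{edges}, a circle without passages counting as one edge.

\begin{definition}
A \emph{$2$-colouring} $c$ of a diagram $D$ assigns an element of $\F$ to each edge, so that the colour changes at every passage. A classical crossing is \emph{odd} if its two incoming edges have the same colour, and \emph{even} otherwise. Let $J(D,c)$ be the sum of the signs of the odd crossings.\CloseDef
\end{definition}

A diagram $D$ of a knot $K$ has an even number of passages, and so has exactly two $2$-colourings. If $N$ passages lie between the two passages of a crossing, then the colour changes $N+1$ times on the way from one incoming edge to the other. Thus the crossing is odd exactly when $N$ is odd. This is the usual definition of an odd crossing \cite{Kau04}, so
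\begin{equation}\label{Eq:J}
J(D,c)=J(K)\quad\text{for either $2$-colouring $c$.}
\end{equation}

\subsection{Colouring a cobordism}
A \emph{cobordism} is a sequence of diagrams $D_0,\dots,D_n$ in which each step is a Reidemeister move (classical, virtual, or mixed), a birth, a death, or an oriented saddle. The circles sweep out an abstract compact oriented surface $S$, and we use the same letter for the cobordism. It is a \emph{concordance} if $S$ has genus zero.

The passages sweep out a system of curves $\Gamma\subset S$. Births, deaths, and saddles take place away from $\Gamma$. Passages appear, disappear, or meet only at classical Reidemeister moves, as follows.
\begin{itemize}
\item In a first or second move, two consecutive passages appear or disappear together on each strand involved. Here $\Gamma$ has a turning point.
\item In a third move, two consecutive passages change places on each of the three strands. Here $\Gamma$ has a transverse double point.
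\end{itemize}
So $\Gamma$ is an immersed $1$-manifold whose endpoints are the passages of $D_0$ and $D_n$.

\begin{definition}
A \emph{$2$-colouring} of $S$ assigns an element of $\F$ to each component of $S\setminus\Gamma$, so that the colour changes across $\Gamma$. It restricts to a $2$-colouring $c_t$ of each $D_t$.\CloseDef
\end{definition}

\begin{lemma}\label{Lem:exists}
Every concordance between virtual knots has a $2$-colouring.
\end{lemma}

\begin{proof}
Collapse each of the two boundary circles of $S$ to a point, obtaining a disjoint union of spheres. Then $\Gamma$ becomes a graph. Its double points have valence four, and a collapsed circle has valence twice the number of classical crossings of $D_0$ or $D_n$. As all valences are even, $\Gamma$ is a cycle mod $2$, and so it bounds a union of regions. Give these regions the colour $1$ and the others the colour $0$.
\end{proof}

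\begin{lemma}\label{Lem:constant}
In a $2$-coloured cobordism, $J(D_t,c_t)$ is independent of $t$.
\end{lemma}

\begin{proof}
A crossing keeps its sign and its incoming colours unless it is one of the crossings of a classical Reidemeister move. For these, note that consecutive passages have different incoming colours.

In a first move the two passages of the crossing are consecutive, so the crossing is even.

In a second move the two crossings are consecutive on both strands. Going from one to the other changes both incoming colours, so they have the same parity. Their signs are opposite, so their contributions cancel.

In a third move each of the six passages moves past one neighbour, so its incoming colour changes. Each of the three crossings therefore keeps its parity, as well as its sign.
\end{proof}

\subsection{The odd writhe is a concordance invariant}\label{Subsec:main}

\begin{theorem}\label{Thm:main}
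If the virtual knots $K$ and $K'$ are concordant, then $J(K)=J(K')$. In particular, if $J(K)\neq0$ then $K$ is neither slice nor concordant to a classical knot.
\end{theorem}

\begin{proof}
Colour a concordance by Lemma \ref{Lem:exists}. By Lemma \ref{Lem:constant} and \eqref{Eq:J},
\[
J(K)=J(D_0,c_0)=J(D_n,c_n)=J(K').
\]
For the last statement, a classical knot diagram has no odd crossings, because the two plane curves obtained by an oriented smoothing of one crossing meet an even number of times.
\end{proof}

\section{The doubled complex}\label{Sec:homology}

\subsection{The differential over $\Z$ and $\Q$}\label{Subsec:defect}
In \cite{Rus} a smoothing with $k$ circles is assigned two copies of $\langle v_+,v_-\rangle^{\otimes k}$, marked by the superscripts $\up$ and $\lo$. An edge of the cube that turns the $j$-th circle into a single circle is a \emph{one-to-one bifurcation}, and is assigned the map
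\[
\eta_j(v^{\up})=v^{\lo},\qquad \eta_j(v^{\lo})=2(X_jv)^{\up}.
\]
Here $X_j$ acts on the $j$-th factor. It sends $v_+$ to $v_-$, and it sends $v_-$ to $0$ in the Khovanov theory and to $v_+$ in the Lee theory. (See \cite[Definitions 2.1 and 3.1]{Rus}, up to evident misprints, or the displayed formulae of \cite[Sections 3 and 4]{Rus26}.)

\begin{proposition}\label{Prop:defect}
Over $\Z$ or $\Q$, every virtual knot has a diagram on which neither differential squares to zero, for any choice of signs.
\end{proposition}

\begin{proof}
Suppose that two one-to-one bifurcations leave the same smoothing and act on different circles. Omitting the other tensor factors, the two ways round the resulting face give
\[
\eta_1\eta_2(v^{\up}_{++})=2v^{\up}_{-+}\qquad\text{and}\qquad \eta_2\eta_1(v^{\up}_{++})=2v^{\up}_{+-}.
\]
These are linearly independent, so the square of the differential is non-zero. The simplest instance is the split union of two virtual Hopf links.

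Given a knot diagram, add a kink. Using virtual moves and a second Reidemeister move, insert a pair of crossings with Gauss word $abab$ on the loop of the kink, and another such pair outside the loop. Give the kink and both crossings $a$ their oriented resolutions, give both crossings $b$ their $0$-resolutions, and resolve the rest arbitrarily. The loop is split off, so the two crossings $b$ lie on different circles. Resolving $a$ cuts off a circle that passes through $b$ once, and either resolution of $b$ merges it back. Hence each $b$ gives a one-to-one bifurcation.
\end{proof}

This face is not among those checked in \cite[Proposition 2.2]{Rus}. From now on we work over $\F$.

\subsection{Definition in characteristic two}
A \emph{labelling} of a manifold is a locally constant function to $\F$. For a closed $1$-manifold $Y$, let $V(Y)$ be the $\F$-vector space with basis the labellings of $Y$. For a cobordism $W$ from $Y$ to $Y'$, orientable or not, set
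\begin{equation}\label{Eq:V}
V(W)(y)=\sum_{w|_Y=y}w|_{Y'},
\end{equation}
where $w$ runs over labellings of $W$. Labellings glue, so $V$ respects composition.

Identify a labelling with its indicator function. Then $V(Y)$ is the space of polynomials in the labels $x_1,\dots,x_k$ of the circles of $Y$, with $x_j^2=x_j$. Set $q(f)=k-2\deg f$, using the square-free form of $f$, and $q(0)=\infty$. Omitting unaffected variables, the elementary surfaces act as follows:
\[
\begin{aligned}
\text{merge: }& f(x_1,x_2)\mapsto f(x,x), &\qquad \text{birth: }& f\mapsto f,\\
\text{split: }& f(x)\mapsto(1+x_1+x_2)f(x_1), & \text{death: }& f(x)\mapsto f(0)+f(1),\\
\text{one-to-one: }& f\mapsto f.
\end{aligned}
\]
In each case, and hence for every $W$,
\begin{equation}\label{Eq:degree}
q(V(W)f)\geq q(f)+\chi(W).
\end{equation}

\begin{definition}
Let $D$ have $n_+$ positive and $n_-$ negative classical crossings. Set $C(D)=\bigoplus_YV(Y)$, summed over the smoothings $Y$ of $D$. The summand $V(Y)$ has homological degree $i=\#\{1\text{-resolutions in }Y\}-n_-$, and $q$ is shifted on it by $i+n_+-n_-$. The value of $q$ on a chain is its least value on the components. The differential is the sum of the maps $V(W)$, where $W$ runs over the saddles on the edges of the cube.

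Write $H(D)$ for the homology. The value of $q$ on a class is its greatest value on a representing cycle.\CloseDef
\end{definition}

The two ways round a face give the same surface, so the differential squares to zero. By \eqref{Eq:degree} it does not decrease $q$.

\begin{remark}
To recover the doubled form, put $v_+=1$ and $v_-=x$. Take two copies $\up$ and $\lo$ of $C(D)$, lower $q$ by one on the second, and let one-to-one bifurcations exchange the copies. Each term of the differential now raises $q$ by $0$ or $2$, and the terms preserving $q$ form exactly the doubled Khovanov differential of \cite{Rus} mod $2$. The doubled complex splits according to the parity of $q$. Its two summands are copies of $C(D)$, with $q$ rounded down to an even or an odd integer respectively. So doubling multiplies the dimension of the homology by two and leaves the top value of $q$ unchanged, and we lose nothing by working with $C(D)$. In particular, the next theorem implies that doubled Khovanov homology over $\F$ is a link invariant.
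\end{remark}

For a point $P$ on an edge of $D$, let $x_P$ be the chain map that multiplies each labelling by its label at $P$.

\begin{theorem}\label{Thm:invariance}
Let $D$ and $D'$ differ by a Reidemeister move in a disc $B$. There is a chain homotopy equivalence $C(D)\to C(D')$ whose maps and homotopies do not decrease $q$, and which commutes with $x_P$ for every $P$ outside $B$.
\end{theorem}

\begin{proof}
Virtual and mixed moves do not change the complex. For classical moves we quote Bar-Natan's theorem on classical tangles \cite[Theorems 1 and 3]{BN}. It states that the formal complexes of the two tangles in $B$ are homotopy equivalent, by degree-preserving linear combinations of cobordisms, modulo three relations:
\begin{itemize}
\item a sphere component is a factor of $0$;
\item a torus component is a factor of $2$;
\item $W_{12}+W_{34}=W_{13}+W_{24}$, where $W_{jk}$ is a surface $W$ with a tube joining the $j$-th and $k$-th of four marked discs.
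\end{itemize}
All three hold for $V$. A closed component has two labellings, so it contributes the factor $2=0$. A labelling of $W$ with values $w_1,\dots,w_4$ on the discs is counted $1+w_j+w_k$ times in $V(W_{jk})$, and so it is counted $w_1+w_2+w_3+w_4$ times on each side of the last relation.

For each resolution of the crossings outside $B$, extend Bar-Natan's cobordisms by a product outside $B$ and apply $V$. The resulting maps commute with the saddles outside $B$, since both composites are the same surface. They commute with $x_P$, since the surfaces contain $P\times[0,1]$. Bar-Natan's degree of a cobordism is the Euler characteristic of the extended surface, so \eqref{Eq:degree} gives the claim about $q$.
\end{proof}

\begin{theorem}\label{Thm:basis}
The space $H(D)$ has a basis $\{[c]\}$ indexed by the $2$-colourings $c$ of $D$, and $[c]$ has homological degree $J(D,c)$.
\end{theorem}

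\begin{proof}
A labelled smoothing is the same thing as a function $\kappa$ from the edges of $D$ to $\F$, together with a smoothing $Y$ that joins only edges of equal colour. By \eqref{Eq:V}, the saddle at a crossing sends $(\kappa,Y)$ to $(\kappa,Y')$ if the four ends at that crossing have the same colour, and to zero otherwise. Thus $C(D)$ is a direct sum of subcomplexes $C_\kappa$.

If the four ends at some crossing have the same colour, then $C_\kappa$ is the cone of an identity map, and is acyclic. Otherwise $C_\kappa\neq0$ exactly when every crossing has a resolution with one arc of each colour, that is, when $\kappa$ is a $2$-colouring $c$. These resolutions are unique, so $C_c$ is spanned by a single labelled smoothing, whose class we call $[c]$.

The oriented resolution joins each incoming edge to the outgoing edge of the other strand, so $[c]$ uses it exactly at the even crossings. The oriented smoothing has degree $0$, and changing the resolution of a crossing adds its sign to the degree. Hence $[c]$ has degree $J(D,c)$.
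\end{proof}

So the doubled homology has dimension twice the number of $2$-colourings, which is the form taken over $\F$ by \cite[Theorem 3.5]{Rus}.

\subsection{Maps induced by cobordisms}
To a Reidemeister move assign the map of Theorem \ref{Thm:invariance}. To a birth, death, or saddle assign the chain map given on each smoothing by applying $V$ to the corresponding surface. Composing, a cobordism $S$ gives a map $\phi_S\colon H(D_0)\to H(D_n)$. It preserves homological degree, and by \eqref{Eq:degree} it satisfies $q(\phi_Sz)\geq q(z)+\chi(S)$.

\begin{proposition}\label{Prop:map}
For each $2$-colouring $c$ of $D_0$,
\[
\phi_S[c]=\sum_{\hat c}\,[\hat c|_{D_n}],
\]
where $\hat c$ runs over the $2$-colourings of $S$ that extend $c$.
\end{proposition}

\begin{proof}
Since $2$-colourings glue, we may assume that $S$ is a single step. For a birth, death, or saddle the formula is \eqref{Eq:V}. Indeed, the resolutions do not change, and on both sides there are two extensions for a birth, one for a death, and one or none for a saddle according as the two arcs involved have equal or different colours.

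For a Reidemeister move in a disc $B$, the description of $\Gamma$ in Section \ref{Sec:colour} shows that $c$ has exactly one extension. It ends at a $2$-colouring $c'$ that agrees with $c$ outside $B$. Every link component leaves $B$, so $c'$ is the only such $2$-colouring. Now $x_P[c]=c(P)[c]$, and $\phi_S$ is an isomorphism commuting with $x_P$ for all $P$ outside $B$. Hence $\phi_S[c]$ is a non-zero multiple of $[c']$, and over $\F$ it equals $[c']$.
\end{proof}

\section{The doubled Rasmussen invariant over $\F$}\label{Sec:Ras}
Let $D$ be a diagram of a virtual knot $K$. By Theorem \ref{Thm:basis} and \eqref{Eq:J}, the space $H(D)$ is two-dimensional and lies in homological degree $J(K)$.

\begin{definition}
Let $s_1(K)=\max\{q(z):0\neq z\in H(D)\}-1$, and let $s_2(K)=J(K)$ be the homological degree of $H(D)$.\CloseDef
\end{definition}

These are knot invariants by Theorem \ref{Thm:invariance}, and the normalisation is that of \cite{Rus}. For a classical knot $s_1$ is the Rasmussen invariant over $\F$, which can differ from the rational one \cite{LS}. For the virtual knot $2.1$, with two negative crossings, the generators are $x_1(1+x_2)$ and $(1+x_1)x_2$, in the lowest homological degree. Each has $q=-6$ and their sum has $q=-4$. Thus $(s_1,s_2)=(-5,-2)$, in agreement with the table for this knot in \cite{Rus}.

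\begin{theorem}\label{Thm:genus}
Let $S$ be a connected cobordism between virtual knots $K$ and $K'$. If $S$ has no $2$-colouring, then $\phi_S=0$. Otherwise $\phi_S$ is an isomorphism, and
\[
s_2(K)=s_2(K'),\qquad |s_1(K)-s_1(K')|\leq2g(S).
\]
\end{theorem}

\begin{proof}
The first claim is immediate from Proposition \ref{Prop:map}. Any two $2$-colourings of the connected surface $S$ differ by a constant. So if there is one then there are exactly two, and they restrict to the two $2$-colourings of each end. By Proposition \ref{Prop:map}, $\phi_S$ is then an isomorphism. It preserves homological degree and lowers $q$ by at most $-\chi(S)=2g(S)$. Hence $s_2(K)=s_2(K')$ and $s_1(K')\geq s_1(K)-2g(S)$. Running $S$ backwards gives the other inequality.
\end{proof}

\begin{corollary}\label{Cor:conc}
Over $\F$, both $s_1$ and $s_2$ are concordance invariants, and both vanish on slice knots.
\end{corollary}

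\begin{proof}
We may take the concordance to be connected. To see this, delete its closed components from every diagram. If two discs remain, run them one after the other, omitting the final death of the first and the initial birth of the second. Now apply Lemma \ref{Lem:exists} and Theorem \ref{Thm:genus}, and note that the unknot has $s_1=s_2=0$.
\end{proof}

\end{document}
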